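\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\norm}[1]{\Vert #1 \Vert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Conf}{Conf}

\title{A short proof of isoperimetric inequalities and topological overlapping for quotients of affine buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\textbf{Abstract}. We show that a small set of simplices in a local spectral expander can be cut into pieces that barely interact, each lying in the star of a vertex. This gives a short proof of Oppenheim's isoperimetric inequalities, in every degree and with better constants, and hence of topological overlapping for skeletons of quotients of affine buildings.

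\section{Introduction}
The following property goes back to Gromov \cite{Gro}. We write $Y^{(l)}$ for the set of $l$-simplices of a complex $Y$.

\begin{definition}
A finite $l$-dimensional simplicial complex $Y$ has $c$-topological overlapping if for every continuous $f:Y\to\mathbb{R}^l$, some point lies in $f(\sigma)$ for at least $c|Y^{(l)}|$ of the simplices $\sigma\in Y^{(l)}$.
\end{definition}

Gromov asked for infinite families of bounded degree having this property with a common $c>0$. Kaufman, Kazhdan and Lubotzky \cite{KKL} found such families for $l=2$, by proving isoperimetric inequalities for small cochains in Ramanujan complexes. Oppenheim \cite{Opp15} derived inequalities of this kind, in degrees $1$ and $2$, from hypotheses on the links, and applied them to affine buildings of all types. Evra and Kaufman \cite{EK} then treated all dimensions. The purpose of this article is to give a simpler proof of these inequalities.

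We use the normalization of \cite{Opp15}. Let $X$ be a finite pure $n$-dimensional simplicial complex. For $\sigma\in X^{(k)}$ and $-1\le k\le n$, put
\begin{equation}\label{homog}
m(\sigma)=\frac{(n-k)!\,|\{\rho\in X^{(n)}:\sigma\subseteq\rho\}|}{|X^{(n)}|},
\end{equation}
and let $m(A)$ be the total weight of a set $A$ of simplices. The norm of a cochain $\phi\in C^k(X)=C^k(X,\F)$ is $\norm{\phi}=m(\supp\phi)$. We call $\phi$ \emph{minimal} if $\norm{\phi}\le\norm{\phi-b}$ for every coboundary $b\in B^k(X)$. The $k$-th coboundary expansion $\epsilon_k(X)$ is the largest number such that
\[
\norm{d\phi}\ge\epsilon_k(X)\min_{b\in B^k(X)}\norm{\phi-b}\qquad\text{for all }\phi\in C^k(X).
\]
The link of $\sigma$ is denoted by $X_\sigma$. The complex has \emph{$\lambda$-local spectral expansion} if all links of positive dimension (including $X$) are connected and all $1$-dimensional links have spectral gap at least $\lambda$.

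Our main result says that small minimal cochains expand almost as well as the links of the vertices do.

\begin{theorem}\label{main}
For all $n>k\ge1$ and $\delta>0$ there are $\theta<1$ and $C>0$ with the following property. Let $X$ be a pure $n$-dimensional complex with $\lambda$-local spectral expansion, $\lambda\ge\theta$, such that $\epsilon_{k-1}(X_v)\ge\epsilon$ for every vertex $v$. Then for every $\phi\in C^k(X)$,
\[
\bigl(\phi\text{ is minimal and }\norm{\phi}\le C\,m(X^{(k)})\bigr)\ \Rightarrow\ \norm{d\phi}\ge(\epsilon-\delta)\norm{\phi}.
\]
\end{theorem}

The cases $k=1,2$ contain the main results of \cite{Opp15}. We prove these in the more general form of \cite[Section 7]{Opp15}, where minimality is relaxed to $\eta$-local minimality (Definition \ref{defmin}).

\begin{corollary}\label{opp}
For all $n>1$ and $\epsilon>0$ there are $\theta<1$ and $C,\eta>0$ such that the following holds for every pure $n$-dimensional complex $X$ with $\lambda$-local spectral expansion, $\lambda\ge\theta$. Let $\phi\in C^k(X)$ be minimal, or just $\eta$-locally minimal, with $\norm{\phi}\le C\,m(X^{(k)})$.
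\begin{enumerate}
\item If $k=1$, then $\norm{d\phi}\ge\frac14\norm{\phi}$. Here the constants do not depend on $\epsilon$.
\item If $k=2<n$ and $\epsilon_1(X_v)\ge\epsilon$ for every vertex $v$, then $\norm{d\phi}\ge\frac{3\epsilon}{10}\norm{\phi}$.
\end{enumerate}
\end{corollary}

Gromov's criterion turns such inequalities into overlapping. The case $l=2$ of the next theorem is the application given in \cite{Opp15}.

\begin{theorem}\label{buildings}
Let $\widetilde X$ be the affine building, of dimension $n>2$ and thickness $t$, of a group with an affine $BN$-pair over a non-archimedean local field. Let $\Gamma$ act on $\widetilde X$ simplicially and cocompactly, so that each $g\ne1$ moves each vertex to distance greater than $2$ in the $1$-skeleton. If $t$ is large enough in terms of $n$, then for $2\le l\le n-1$ the $l$-skeleton of $\widetilde X/\Gamma$ has $c$-topological overlapping, where $c>0$ depends only on $t$ and the type of $\widetilde X$.
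\end{theorem}

The idea is as follows. If all simplices in the support of a minimal cochain share a vertex $v$, then the inequality is just the expansion of $X_v$. Moreover, any part of a minimal cochain is minimal. So it is enough to partition $\supp\phi$ into pieces, each with a common vertex, so that few $(k+1)$-simplices have faces in two different pieces. Such a partition exists for every small set of simplices (Lemma \ref{cores}). It is built by one induction on $k$, from the Cheeger inequality alone.

\begin{remark}[Sources of the ideas]
The thick faces used in Lemma \ref{cores}, and the Cheeger estimate at the other faces, come from \cite{KKL,Opp15}. Iterating this construction down the dimensions is the ``fat faces'' method of \cite{EK}, developed further by First and Kaufman \cite{FK}. That parts of minimal cochains are minimal is a lemma of \cite{EK}. Section \ref{criteria} follows \cite{KKL,Opp15}.

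The closest argument we know is that of Cohen, Leigh, Reiner, Ta-Shma and Tzalik \cite{CLRTT}, for lossless cubical complexes. Following \cite{FK}, they cover a small cochain by local cochains attached to the terminal elements of a hierarchy of heavy elements, and bound its coboundary from below by the sum of the local coboundaries, up to a small error. Their pieces may overlap, and the overlaps are controlled by an excess count through all the levels. What we add is the inductive labelling of Lemma \ref{cores}. It needs only one-sided spectral expansion, and it yields disjoint pieces and a single error term.
\end{remark}

\begin{remark}[Other proofs]
Kaufman and Mass \cite{KM22} and Dikstein and Dinur \cite{DD} replace fat faces by averaging operators. Their results concern cocycles, which is enough for overlapping but gives no linear lower bound on $\norm{d\phi}$. Such a bound is obtained in \cite{KM25}, by combining the two methods in a case analysis. These proofs apply coboundary expansion in links of every dimension, and the resulting constants multiply. The proof below has no averaging operators and no case analysis on $\phi$. It applies coboundary expansion once to each piece, which is why Theorem \ref{main} involves only vertex links and loses only $\delta$. On the other hand, our $C$ and $1-\theta$ are doubly exponentially small in $k$, as in \cite{EK}. In this respect \cite{KM22,DD,KM25} are stronger.
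\end{remark}

\textbf{Structure of this article:} Section \ref{background} fixes notation and recalls standard facts. Section \ref{minimality} treats cochains supported in a star. Section \ref{criteria} reduces overlapping to isoperimetry, and is not needed for the inequalities themselves. Section \ref{iso} contains the partition lemma and the proof of the main results. Section \ref{affine} checks the hypotheses for affine buildings.

\section{Background definitions and results}\label{background}

\subsection{Weighted graphs and the Cheeger inequality}
Let $G=(V,E)$ be a graph with positive edge weights $m$, and let $m(v)=\sum_{e\ni v}m(e)$. The spectral gap $\lambda(G)$ is the second smallest eigenvalue of the normalized Laplacian. Thus
\[
\sum_{\{u,v\}\in E}m(\{u,v\})(f(u)-f(v))^2\ge\lambda(G)\sum_{v\in V} m(v)f(v)^2\quad\text{whenever }\sum_{v\in V} m(v)f(v)=0.
\]
For $U\subseteq V$, let $\partial U$ and $E(U)$ be the sets of edges with exactly one end and with both ends in $U$, respectively. Taking $f=1_U-m(U)/m(V)$ gives the Cheeger inequality
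\begin{equation}\label{cheeger}
m(\partial U)\ge\lambda(G)\,m(U)\Bigl(1-\frac{m(U)}{m(V)}\Bigr).
\end{equation}
Since $m(U)=2m(E(U))+m(\partial U)$, it follows that for $a,\gamma\in(0,1]$,
\begin{equation}\label{inside}
\bigl(\lambda(G)\ge1-\gamma\text{ and }m(U)\le a\,m(V)\bigr)\ \Rightarrow\ m(E(U))\le\frac{a+\gamma}{2}\,m(U).
\end{equation}

\subsection{Weighted complexes}
From now on, $X$ is a finite pure $n$-dimensional complex with $X^{(-1)}=\{\emptyset\}$, and $m$ is any positive function on its simplices such that
\[
m(\tau)=\sum_{\rho\in X^{(k+1)},\ \rho\supset\tau}m(\rho)\qquad(\tau\in X^{(k)},\ -1\le k<n).
\]
The weight \eqref{homog} is an example, called the homogeneous weight. Summing over $\tau$ gives $m(X^{(k)})=m(\emptyset)/(k+1)!$. Also, for $A\subseteq X^{(k)}$,
\begin{equation}\label{shadow}
m\bigl(\{\rho\in X^{(k+1)}:\rho\text{ has a face in }A\}\bigr)\le m(A).
\end{equation}

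Cochains have coefficients in $\F$, and $d\phi(\rho)=\sum_{v\in\rho}\phi(\rho\setminus\{v\})$. We write $Z^k(X)$ and $B^k(X)$ for the cocycles and coboundaries. In particular $B^{-1}(X)=0$, and $B^0(X)$ consists of the constants. By \eqref{shadow}, $\norm{d\phi}=\norm{d(\phi-b)}\le\norm{\phi-b}$ for every coboundary $b$. This, the identity $m(X^{(0)})=m(\emptyset)$, and \eqref{cheeger} give, respectively,
\begin{equation}\label{low}
\epsilon_k(X)\le1\quad(k<n),\qquad\epsilon_{-1}(X)=1,\qquad\epsilon_0(X)\ge\lambda(X)/2.
\end{equation}
Here $\lambda(X)$ is the spectral gap of the $1$-skeleton.

\subsection{Links and spectral gaps}
The link $X_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in X\}$ is a weighted complex of dimension $n-|\sigma|$, with weight $m_\sigma(\tau)=m(\sigma\cup\tau)$. If $|\sigma|\le n$, its vertices have total weight $m(\sigma)$. For $A\subseteq X^{(k)}$, put $A_\sigma=\{\tau\setminus\sigma:\sigma\subseteq\tau\in A\}$. A $k$-simplex has $k+1$ faces of dimension $k-1$, so
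\begin{equation}\label{count}
\sum_{\omega\in X^{(k-1)}}m_\omega(A_\omega)=(k+1)\,m(A).
\end{equation}

For $0\le j\le n-1$, let $\lambda_j=\min_{|\sigma|=j}\lambda(X_\sigma)$. We use the descent of spectral gaps.

\begin{theorem}[\cite{Opp18}]
If all links of positive dimension are connected, then $\lambda_j\ge2-1/\lambda_{j+1}$ for $0\le j\le n-2$.
\end{theorem}

Thus $\lambda_{j+1}\ge1-\frac1N$ with $N>1$ implies $\lambda_j\ge1-\frac1{N-1}$. Hence for $\gamma>0$,
\begin{equation}\label{descent}
\lambda\text{-local spectral expansion with }\lambda\ge1-\frac{1}{n+1/\gamma}\ \Rightarrow\ \lambda_0,\dots,\lambda_{n-1}\ge1-\gamma.
\end{equation}

\section{Localization and minimality}\label{minimality}
Let $\phi\in C^k(X)$ and $1\le|\sigma|\le k+1$. The localization $\phi_\sigma\in C^{k-|\sigma|}(X_\sigma)$ is defined by $\phi_\sigma(\tau)=\phi(\sigma\cup\tau)$. We say that a cochain $\psi$ \emph{lives at} $\sigma$ if every simplex in its support contains $\sigma$. Localization is a bijection from the $k$-cochains living at $\sigma$ onto $C^{k-|\sigma|}(X_\sigma)$. Directly from the definitions, if $\psi$ lives at $\sigma$, then so does $d\psi$, and
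\begin{equation}\label{star}
\norm{\psi_\sigma}=\norm{\psi},\qquad(d\psi)_\sigma=d(\psi_\sigma).
\end{equation}

\begin{definition}[\cite{KKL,Opp15}]\label{defmin}
Let $k\ge1$ and $\eta\ge0$. A cochain $\phi\in C^k(X)$ is locally minimal if $\phi_v$ is minimal for every vertex $v$. It is $\eta$-locally minimal if
\[
\norm{\phi_\sigma}\le\norm{\phi_\sigma-b}+\eta\,m(\sigma)\qquad\text{for all }1\le|\sigma|\le k+1\text{ and }b\in B^{k-|\sigma|}(X_\sigma).
\]
(The condition is automatic for $|\sigma|=k+1$, where $b=0$.)
\end{definition}

\begin{lemma}\label{globloc}
If $\norm{\phi}\le\norm{\phi-d\xi}+\eta\norm{\xi}$ for all $\xi\in C^{k-1}(X)$, then $\phi$ is $\eta$-locally minimal. In particular, a minimal cochain is locally minimal, and is $\eta$-locally minimal for every $\eta\ge0$.
\end{lemma}

\begin{proof}
Let $1\le|\sigma|\le k$ and $b\in B^{k-|\sigma|}(X_\sigma)$. By \eqref{star}, $b=(d\xi)_\sigma$ for some $\xi$ living at $\sigma$. As $d\xi$ also lives at $\sigma$,
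\[
\norm{\phi_\sigma}-\norm{\phi_\sigma-b}=\norm{\phi}-\norm{\phi-d\xi}\le\eta\norm{\xi_\sigma}\le\eta\,m(\sigma).\qedhere
\]
\end{proof}

The next lemma is the only step of the proof that uses the coboundary expansion of links.

\begin{lemma}\label{piece}
Let $\phi,\psi\in C^k(X)$ with $k<n$, where $\supp\psi\subseteq\supp\phi$ and $\psi$ lives at $\sigma$. Suppose that $\epsilon_{k-|\sigma|}(X_\sigma)\ge\epsilon\ge0$, and that $\norm{\phi_\sigma}\le\norm{\phi_\sigma-b}+r$ for all $b\in B^{k-|\sigma|}(X_\sigma)$. Then $\norm{d\psi}\ge\epsilon(\norm{\psi}-r)$.
\end{lemma}

\begin{proof}
The inclusion of supports gives $\norm{\phi_\sigma-\psi_\sigma}=\norm{\phi_\sigma}-\norm{\psi_\sigma}$. So for every coboundary $b$,
\[
\norm{\psi_\sigma-b}\ge\norm{\phi_\sigma-b}-\norm{\phi_\sigma-\psi_\sigma}\ge\norm{\psi_\sigma}-r.
\]
Hence $\norm{d(\psi_\sigma)}\ge\epsilon(\norm{\psi_\sigma}-r)$, and \eqref{star} finishes the proof.
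\end{proof}

\section{A criterion for topological overlapping}\label{criteria}
We quote Gromov's theorem in the form proved by Dotterrer, Kaufman and Wagner.

\begin{theorem}[{\cite[Theorem 8 and Remark 9]{DKW}}]\label{gromov}
For $l\ge1$ and $L,\nu>0$ there are $s,\mu>0$ with the following property. Let $Y$ be a finite $l$-dimensional simplicial complex with positive weights $w$ that sum to $1$ in each dimension, and write $|\alpha|=w(\supp\alpha)$. Assume that:
\begin{enumerate}
\item For $1\le k\le l$, every $\alpha\in B^k(Y)$ equals $d\psi$ for some $\psi$ with $|\psi|\le L|\alpha|$.
\item For $0\le k\le l-1$, every $\alpha\in Z^k(Y)\setminus B^k(Y)$ has $|\alpha|\ge\nu$.
\item For $0\le k\le l$, the $k$-simplices that meet any given simplex have total weight at most $s$.
\end{enumerate}
Then for every continuous $f:Y\to\mathbb{R}^l$ there is a point $z$ with $w(\{\sigma\in Y^{(l)}:z\in f(\sigma)\})\ge\mu$.
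\end{theorem}

\begin{lemma}\label{reduction}
Let $X$ be connected, and let $1\le l<n$ and $0<\gamma\le1$. Assume that:
\begin{enumerate}
\item For $1\le k\le l$, the only $\gamma^2$-locally minimal $k$-cocycle of norm at most $\gamma\,m(\emptyset)$ is $0$.
\item $m(\sigma)\le M\,m(\sigma')$ for all $\sigma,\sigma'\in X^{(l)}$.
\end{enumerate}
Then the $l$-skeleton $Y$ of $X$ has $c$-topological overlapping, with $c=c(l,\gamma,M)>0$.
\end{lemma}

\begin{proof}
Let $\alpha\in Z^k(X)$ with $1\le k\le l$ and $\norm{\alpha}\le\gamma\,m(\emptyset)$. Choose $\psi$ minimizing $\norm{\alpha-d\psi}+\gamma^2\norm{\psi}$, and put $\phi=\alpha-d\psi$. Comparing $\psi$ with $0$ gives $\norm{\phi}+\gamma^2\norm{\psi}\le\norm{\alpha}$. Comparing it with $\psi+\xi$ shows, by Lemma \ref{globloc}, that $\phi$ is $\gamma^2$-locally minimal. Hence $\phi=0$, so $\alpha=d\psi$ with $\norm{\psi}\le\gamma^{-2}\norm{\alpha}$. If instead $\alpha=d\psi$ has norm greater than $\gamma\,m(\emptyset)$, the same bound holds because $\norm{\psi}\le m(\emptyset)$. Also $Z^0(X)=B^0(X)$, by connectedness.

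Therefore the first two conditions of Theorem \ref{gromov} hold for $Y$, with $L=\gamma^{-2}$, $\nu=\gamma$ and $w(\sigma)=(k+1)!\,m(\sigma)/m(\emptyset)$ for $\sigma\in X^{(k)}$. The $k$-simplices containing a vertex $v$ have total $w$-weight $(k+1)w(v)$. So the third condition holds too, unless some vertex has $w(v)>s/(l+1)^2$. In that case take $z=f(v)$. Either way, some point is covered by $l$-simplices of total $w$-weight at least $\mu'=\min\{\mu,s/(l+1)\}$. Each $l$-simplex has $w$-weight at most $M/|X^{(l)}|$, so $c=\mu'/M$ works.
\end{proof}

\section{Isoperimetric inequalities}\label{iso}

\begin{definition}
Let $A\subseteq X^{(k)}$ with $0\le k<n$. A labelling of $A$ is a map $p$ that assigns to each $\tau\in A$ a nonempty face $p(\tau)\subseteq\tau$. A simplex $\rho\in X^{(k+1)}$ is a conflict of $p$ if it has two faces in $A$ with different labels. We write $\Conf(p)$ for the set of conflicts, and $p(A)$ for the set of labels that occur.
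\end{definition}

\begin{lemma}\label{cores}
For all $k\ge0$ and $0<\delta\le1$ there is $\gamma=\gamma(k,\delta)\in(0,\delta]$ with the following property. If $n>k$ and $\lambda_0,\dots,\lambda_k\ge1-\gamma$, then every $A\subseteq X^{(k)}$ with $m(A)\le\gamma\,m(\emptyset)$ has a labelling $p$ such that
\[
m(\Conf(p))\le\delta\,m(A)\qquad\text{and}\qquad m(p(A))\le m(A)/\gamma.
\]
\end{lemma}

\begin{proof}
For $k=0$, take $\gamma=\delta$ and $p(\tau)=\tau$. The conflicts are the edges inside $A$, and \eqref{inside} applies.

For $k\ge1$, put
\[
a=\frac{\delta}{2(k+1)},\qquad K=\frac{k+1}{a},\qquad\gamma'=\gamma\Bigl(k-1,\frac{\delta}{2K}\Bigr),\qquad\gamma=\frac{\gamma'}{2K}\le a.
\]
Call $\omega\in X^{(k-1)}$ \emph{thick} if $m_\omega(A_\omega)>a\,m(\omega)$, and let $A'$ be the set of thick simplices. By \eqref{count}, $m(A')\le K\,m(A)\le\gamma'm(\emptyset)$. By induction, $A'$ has a labelling $p'$ with
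\[
m(\Conf(p'))\le\frac{\delta}{2}\,m(A)\qquad\text{and}\qquad m(p'(A'))\le\frac{K}{\gamma'}\,m(A).
\]
\emph{Let each $\tau\in A$ copy the label of one of its thick faces, chosen arbitrarily. If it has none, put $p(\tau)=\tau$.} Then $m(p(A))\le(K/\gamma'+1)\,m(A)\le m(A)/\gamma$.

Let $\rho$ be a conflict of $p$. Take faces $\tau_1,\tau_2\in A$ of $\rho$ with different labels, and let $\omega=\tau_1\cap\tau_2\in X^{(k-1)}$.

If $\omega$ is thick, then both $\tau_i$ copied their labels from thick faces, and at least one of these labels differs from $p'(\omega)$. That $\tau_i$ has two thick faces with different labels, so it is a conflict of $p'$. By \eqref{shadow}, such $\rho$ have total weight at most $m(\Conf(p'))\le\frac\delta2m(A)$.

If $\omega$ is not thick, then $\rho\setminus\omega$ is an edge of $X_\omega$ with both ends in $A_\omega$, and $m_\omega(A_\omega)\le a\,m(\omega)$. By \eqref{inside} and \eqref{count}, such $\rho$ have total weight at most
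\[
\sum_{\omega\notin A'}\frac{a+\gamma}{2}\,m_\omega(A_\omega)\le a(k+1)\,m(A)=\frac{\delta}{2}\,m(A).\qedhere
\]
\end{proof}

The inequalities now follow by summing over the labels. The bound on $m(p(A))$ is needed only for the second assertion below.

\begin{theorem}\label{general}
Let $n>k\ge1$, $0<\delta\le1$ and $\epsilon\ge0$, and put $\gamma=\gamma(k,\frac{\delta}{k+3})$. Suppose that $\lambda_0,\dots,\lambda_k\ge1-\gamma$, and let $\phi\in C^k(X)$ satisfy $\norm{\phi}\le\gamma\,m(\emptyset)$. Then
\[
\norm{d\phi}\ge(\epsilon-\delta)\norm{\phi}
\]
under either of the following assumptions:
\begin{enumerate}
\item $\phi$ is locally minimal, and $\epsilon_{k-1}(X_v)\ge\epsilon$ for every vertex $v$.
\item $\phi$ is $\gamma^2$-locally minimal, and $\epsilon_{k-|\sigma|}(X_\sigma)\ge\epsilon$ whenever $1\le|\sigma|\le k+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Label $A=\supp\phi$ by Lemma \ref{cores}. For $\sigma\in p(A)$, let $\phi^\sigma$ be the indicator of $p^{-1}(\sigma)$. Then $\phi^\sigma$ lives at $\sigma$, $\phi=\sum_\sigma\phi^\sigma$ and $\norm{\phi}=\sum_\sigma\norm{\phi^\sigma}$. At any $(k+1)$-simplex, at most $k+2$ of the cochains $d\phi^\sigma$ are nonzero. Away from the conflicts at most one is, so nothing cancels there. Hence
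\begin{equation}\label{additive}
\norm{d\phi}\ge\sum_\sigma\norm{d\phi^\sigma}-(k+2)\,m(\Conf(p))\ge\sum_\sigma\norm{d\phi^\sigma}-\frac{k+2}{k+3}\,\delta\norm{\phi}.
\end{equation}
Under the first assumption, apply Lemma \ref{piece} to $\phi^\sigma$ at any vertex of $\sigma$, with $r=0$. This gives $\sum_\sigma\norm{d\phi^\sigma}\ge\epsilon\norm{\phi}$.

Under the second, apply it at $\sigma$, with $r=\gamma^2m(\sigma)$. As $\epsilon\le1$ by \eqref{low}, this gives
\[
\sum_\sigma\norm{d\phi^\sigma}\ge\epsilon\norm{\phi}-\gamma^2m(p(A))\ge(\epsilon-\gamma)\norm{\phi}\ge\Bigl(\epsilon-\frac{\delta}{k+3}\Bigr)\norm{\phi}.
\]
In both cases \eqref{additive} completes the proof.
\end{proof}

Note that $\gamma$ does not depend on $n$ or on the weight, and that the theorem remains true if $\gamma$ is decreased.

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{opp}]
We may assume $\delta\le1$, and by \eqref{low} also $0<\epsilon\le1$. Given $\gamma$ from Theorem \ref{general}, take $C=\gamma$, $\eta=\gamma^2$ and $\theta=1-1/(n+1/\gamma)$. By \eqref{descent} and $m(X^{(k)})\le m(\emptyset)$, its hypotheses on the gaps and on $\norm{\phi}$ hold. Theorem \ref{main} is then the first assertion, by Lemma \ref{globloc}.

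For the corollary we use the second assertion, with $\delta\le\frac1{10}$. Then $\gamma\le\frac1{10}$, so by \eqref{low} every link of positive dimension has $\epsilon_0\ge\frac9{20}$, and always $\epsilon_{-1}=1$. For $k=1$, take $\delta=\frac1{10}$, which gives the constant $\frac9{20}-\frac1{10}>\frac14$. For $k=2$, take $\delta=\frac{\epsilon}{10}$. All the link constants involved are at least $\frac{2\epsilon}5$, which gives $\frac{2\epsilon}{5}-\frac{\epsilon}{10}=\frac{3\epsilon}{10}$.
\end{proof}

\begin{remark}
The constant $\frac{3\epsilon}{10}$ is the one stated in \cite{Opp15}, although the computation there ends with the smaller number $\frac{65\epsilon}{2000}$.
\end{remark}

\begin{theorem}\label{skeleton}
For $n>l\ge1$, $\epsilon>0$ and $M\ge1$ there are $\theta=\theta(n,\epsilon)<1$ and $c=c(n,\epsilon,M)>0$ such that the $l$-skeleton of $X$ has $c$-topological overlapping whenever:
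\begin{enumerate}
\item $X$ has $\lambda$-local spectral expansion with $\lambda\ge\theta$.
\item $\epsilon_i(X_\sigma)\ge\epsilon$ for all $\sigma\ne\emptyset$ and $1\le i\le l-|\sigma|$. For $l=2$ this says only that $\epsilon_1(X_v)\ge\epsilon$ for all vertices $v$.
\item $m(\sigma)\le M\,m(\sigma')$ for all $\sigma,\sigma'\in X^{(l)}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume $\epsilon\le\frac14$. Take $\delta=\epsilon/2$, let $\gamma$ be the least of the constants of Theorem \ref{general} for $1\le k<n$, and choose $\theta$ by \eqref{descent}. By \eqref{low}, the second condition then holds for $i=0,-1$ as well. So for $1\le k\le l$, every $\gamma^2$-locally minimal $k$-cochain $\phi$ of norm at most $\gamma\,m(\emptyset)$ has $\norm{d\phi}\ge\frac\epsilon2\norm{\phi}$. Now apply Lemma \ref{reduction}.
\end{proof}

\section{Topological overlapping for skeletons of affine buildings}\label{affine}
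We refer to \cite{AB} for buildings. As in \cite{Opp15}, the building $\widetilde X$ is simplicial and its proper links are spherical, so its Coxeter diagram is connected. The thickness $t$ is the least number of chambers containing a panel. We need two known facts.

\begin{theorem}[{\cite{Gro}, \cite[Corollary 3.6]{LMM}}]\label{lmm}
For every $r\ge1$ there is $\epsilon(r)>0$ such that the $r$-dimensional spherical building $Y$ of any finite group with a $BN$-pair, with its homogeneous weight, has $\epsilon_i(Y)\ge\epsilon(r)$ for $0\le i<r$.
\end{theorem}

The constant $h_i$ bounded in \cite{LMM} equals $(i+2)\epsilon_i$ in our normalization.

\begin{proposition}[{\cite{FH}, \cite[Section 1.2]{PT}}]\label{polygons}
Let $G$ be the incidence graph of a finite generalized $j$-gon, with degrees $q+1,q'+1\ge3$. For $j=2,3,4$, its second largest adjacency eigenvalue is $0$, $\sqrt q$, $\sqrt{q+q'}$, respectively. Moreover, $q'=q$ if $j=3$, and $q'\le q^2$ if $j=4$ (Higman's inequality).
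\end{proposition}

\begin{proof}[Proof of Theorem \ref{buildings}]
Give $X=\widetilde X/\Gamma$ the homogeneous weight. By the distance assumption, the quotient map is injective on the closed star of each vertex. So $X$ is a finite connected simplicial complex, and its proper links are isomorphic to links of $\widetilde X$. These are spherical buildings of finite groups with $BN$-pairs. Those of positive dimension are connected, and the induced weights are multiples of the homogeneous ones. We check the three conditions of Theorem \ref{skeleton}.

The second condition holds with $\epsilon=\min_{r<n}\epsilon(r)$, by Theorem \ref{lmm}. This fixes $\theta$ in terms of $n$.

Since $n>2$, the $1$-dimensional links are generalized $j$-gons with $j\in\{2,3,4\}$ and degrees at least $t$. By Proposition \ref{polygons}, their spectral gaps are at least
\[
1-\sqrt{\frac{q+q'}{(q+1)(q'+1)}}\ge1-\sqrt{2/t}.
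\]
For large $t$ this is at least $\theta$, which is the first condition.

Finally, the number of chambers containing a panel depends only on the type of the panel. The diagram is connected and has $n+1$ nodes, so by Proposition \ref{polygons} all these numbers are at most $t^{2^n}$. The gallery diameter of a proper link is bounded in terms of its finite Weyl group. Hence the number of chambers containing an $l$-simplex lies between $1$ and a constant $M$ that depends only on $t$ and the type. This is the third condition.
\end{proof}

\end{document}
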